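\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Aronson-B\'enilan estimates under the Ricci flow]{A short proof of the Aronson-B\'enilan estimates for the porous medium equation under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.-D. Cao and M. Zhu found a one-parameter family of differential Harnack estimates for the porous medium equation with a linear forcing term, along complete Ricci flows with bounded nonnegative curvature operator. We derive the whole family from Hamilton's trace Harnack inequality by a single comparison with an explicit barrier. The argument also removes the curvature error term in part of the range, and a gradient hypothesis at the endpoint.
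\end{abstract}

\textbf{Keywords:} Porous medium equation, Ricci flow, differential Harnack estimate, barrier

\section{Introduction}

The porous medium equation (PME)
$$\frac{\partial u}{\partial t}=\Delta u^p,\qquad p>1,$$
is a basic model of nonlinear diffusion; see \cite{Vaz}. A positive solution is conveniently described by its pressure $v=\frac{p}{p-1}u^{p-1}$. On $\mathbb{R}^n$, Aronson and B\'enilan \cite{AB} showed that
\begin{equation}\label{AB}
\Delta v\geq-\frac{n}{(2+n(p-1))\,t}.
\end{equation}
The counterpart for the heat equation on complete manifolds is the gradient estimate of Li and Yau \cite{LY}. Lu, Ni, V\'azquez and Villani \cite{LNVV} carried the Li-Yau method over to the PME on manifolds with a lower Ricci bound.

For the Ricci flow $\partial_t g=-2Rc$ with bounded nonnegative curvature operator, the basic differential Harnack inequality is due to Hamilton \cite{Ham}. X. Cao and Hamilton \cite{CH} used its trace to estimate positive solutions of $u_t=\Delta u+Ru$, where $R$ is the scalar curvature. H.-D. Cao and M. Zhu \cite{CZ} then treated the nonlinear equation
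\begin{equation}\label{pme}
\frac{\partial u}{\partial t}=\Delta u^p+Ru,\qquad p>1.
\end{equation}

The purpose of this paper is to give a short proof of their main results, which we now state. As usual, curvature bounds are understood to be uniform on compact time intervals.

\begin{theorem}[{\cite[Theorem 1.1]{CZ}}]\label{thm1}
Let $(M^n,g(t))$, $0\le t<T$, be a complete Ricci flow whose curvature operator is bounded and nonnegative. Then the pressure $v$ of every bounded smooth positive solution of \eqref{pme} satisfies, for $0<t<T$,
$$\frac{|\nabla v|^2}{v}-2\frac{v_t}{v}-\frac{R}{v}\leq\frac1t\max\left\{\frac{2n(p-1)}{1+n(p-1)},\,1\right\}.$$
\end{theorem}

This is the case $b=2$ of the next theorem, applied on compact time intervals.

\begin{theorem}[{\cite[Theorem 1.4]{CZ}}]\label{thm2}
Let $g(t)$ and $v$ be as above, but defined for $0\le t\le T$, and let $R_{max}=\sup_{M\times[0,T]}R$. For $b\geq1$ put
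$$\alpha=\frac{bn(p-1)}{2+bn(p-1)},\qquad d=\max\left\{b\alpha,\frac b2\right\},$$
and
$$C_0=\begin{cases}\sqrt{\frac{b\alpha(p-1)(n-1)}{2n}}, & 1\leq b<2,\\[4pt]
\frac{2\alpha}{n}+\sqrt{\frac{b\alpha(p-1)}{2}}, & b\geq2.\end{cases}$$
Then on $M\times(0,T]$,
\begin{equation}\label{main}
F_b:=\frac{|\nabla v|^2}{v}-b\frac{v_t}{v}-(b-1)\frac{R}{v}\leq\frac dt+C_0|b-2|R_{max}.
\end{equation}
\end{theorem}

The proof in \cite{CZ} handles the ranges $b\ge2$ and $1<b\le2$ separately, and applies the maximum principle twice in each. A cutoff argument first gives a rough bound, with an error caused by the change of distances in time. A second argument, based on Hamilton's distance-like function, then removes the error. The sequel \cite{CZ2} on fast diffusion follows the same scheme. Azami \cite{Az} extended the cutoff step to other geometric flows on closed manifolds.

We need the maximum principle only once, for two reasons. First, $F_b/b$ is nonincreasing in $b$. Hence the range $b>2$ follows at once from $b=2$. The same monotonicity lets us estimate the evolution equation of $F_b$ without expanding it. Second, we compare $F_b$ with a barrier that is infinite on the boundary of a large ball and nondecreasing in time. The change of distances then causes no error, so no preliminary bound is required.

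The individual tools are not new. Our evolution identity is an equivalent form of \cite[Proposition 2.2]{CZ}, which we derive in the manner of the fixed-metric computation in \cite{LNVV}. The use of Hamilton's inequality and the completion of the square follow \cite{CH,CZ}, and the absorption of the gradient term follows \cite{LY,LNVV,CZ}. Barriers that blow up at the boundary go back to Keller \cite{Kel} and Osserman \cite{Oss}. Exponential weights in time are a standard localization device, and the cut locus is handled by Calabi's trick \cite{Cal}.

\begin{remark}\label{rem}
The proof gives two improvements at no extra cost. For $b\geq2$, \eqref{main} holds with $C_0=0$. For $b=1$, it holds with $\alpha$ in place of $d$, which on $\mathbb{R}^n$ is exactly \eqref{AB}. The latter estimate is obtained in \cite[Theorem 3.9]{CZ} under the additional assumption that $|\nabla v|$ is bounded.
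\end{remark}

Section 2 computes the evolution of $F_b$ and recalls Hamilton's inequality. Section 3 proves Theorem \ref{thm2} and Remark \ref{rem}. No result of \cite{CZ} is used.

\section{The Harnack Quantities and Their Evolution}

From now on the hypotheses of Theorem \ref{thm2} are in force, and $m=p-1$. In terms of the pressure, \eqref{pme} reads
\begin{equation}\label{v}
v_t=mv(\Delta v+R)+|\nabla v|^2.
\end{equation}
Therefore
\begin{equation}\label{Fb}
F_1=-m(\Delta v+R),\qquad F_b=bF_1-(b-1)y,\qquad y:=\frac{|\nabla v|^2+R}{v}\geq0.
\end{equation}
In particular,
\begin{equation}\label{mono}
\frac{F_b}{b}=F_1-\Big(1-\frac1b\Big)y\quad\text{is nonincreasing in }b.
\end{equation}
Set
$$\mathcal{A}=\partial_t-mv\Delta-2p\,\nabla v\cdot\nabla,\qquad Q=R_t-2\nabla R\cdot\nabla v+2Rc(\nabla v,\nabla v).$$

\begin{proposition}\label{evol}
For every $b\ge1$,
\begin{equation}\label{AF}
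\begin{aligned}
\mathcal{A}F_b={}&-\Big(m+\frac{b-1}{v}\Big)Q-2m\big\langle\nabla^2v+Rc,\ \nabla^2v+(b-1)Rc\big\rangle\\
&-mRF_b-bF_1^2+(b-1)\frac{|\nabla v|^2}{v}F_2.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal{B}=\partial_t-mv\Delta-2\nabla v\cdot\nabla$. Along the Ricci flow,
\begin{gather*}
(\Delta v)_t=\Delta v_t+2\langle Rc,\nabla^2v\rangle,\qquad R_t=\Delta R+2|Rc|^2,\\
(|\nabla v|^2)_t=2\nabla v\cdot\nabla v_t+2Rc(\nabla v,\nabla v).
\end{gather*}
Differentiating \eqref{v} in space and using Bochner's formula gives the first identity below. Differentiating \eqref{v} in time gives the second, and the equation for $R$ gives the third:
\begin{align*}
\mathcal{B}|\nabla v|^2&=-2F_1|\nabla v|^2+2(1-mv)Rc(\nabla v,\nabla v)+2mv\big(\nabla R\cdot\nabla v-|\nabla^2v|^2\big),\\
\mathcal{B}v_t&=-F_1v_t+2Rc(\nabla v,\nabla v)+mv\big(R_t+2\langle Rc,\nabla^2v\rangle\big),\\
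\mathcal{B}R&=(1-mv)R_t-2\nabla R\cdot\nabla v+2mv|Rc|^2.
\end{align*}
Since $vF_b=|\nabla v|^2-bv_t-(b-1)R$, these combine to
\begin{align*}
\mathcal{B}(vF_b)={}&-(mv+b-1)Q-2mv\big\langle\nabla^2v+Rc,\ \nabla^2v+(b-1)Rc\big\rangle\\
&-2F_1|\nabla v|^2+bF_1v_t.
\end{align*}
On the other hand, $\mathcal{B}v=mRv-|\nabla v|^2$, so the product rule gives
$$\mathcal{B}(vF_b)=v\,\mathcal{A}F_b+(mRv-|\nabla v|^2)F_b.$$
Equate the two expressions, and use $v_t=|\nabla v|^2-vF_1$ and $F_b+(b-2)F_1=(b-1)F_2$.
\end{proof}

Apart from the Laplacian comparison theorem, we quote only the following result.

\begin{theorem}[Hamilton \cite{Ham}]\label{hamilton}
Along a complete Ricci flow on $[0,T]$ with bounded nonnegative curvature operator, every tangent vector $X$ at a time $t>0$ satisfies
$$R_t+\frac Rt+2\nabla R\cdot X+2Rc(X,X)\geq0.$$
\end{theorem}

The choice $X=-\nabla v$ gives $Q\geq-R/t$.

\section{Proof of the Aronson-B\'enilan Estimates}

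\subsection{Case 1: $1<b\leq2$}

Write $F=F_b$ and $K=C_0(2-b)R_{max}$, and put
$$c=\frac{4(b-1)}{b^2nm}>0,\qquad \theta=1+\frac{2(2-b)}{bnm},\qquad d_*=\max\Big\{b\alpha,\frac1\theta\Big\}.$$
We shall prove \eqref{main} with $d_*$ in place of $d$. This suffices because $d_*\leq d$. Indeed, $1+\frac{2}{nm}\geq\frac1\alpha$ and $\frac db=\max\{\alpha,\frac12\}$, so
$$\theta d=\frac db\left[2(b-1)+(2-b)\Big(1+\frac{2}{nm}\Big)\right]\geq(b-1)+(2-b)=1.$$

\begin{lemma}\label{ineq}
At every point where $F\geq d_*/t$,
$$\mathcal{A}F\leq-\frac{F^2-K^2}{b\alpha}-cF\,\frac{|\nabla v|^2}{v}.$$
\end{lemma}

\begin{proof}
By \eqref{mono}, we have $F_1\geq F/b$ and $F_2\leq2F/b$. The trace of $\nabla^2v+\frac b2Rc$ is $-\frac1mF_1-\frac{2-b}{2}R$, and $|Rc|\le R$ because $Rc\geq0$. Hence
\begin{align*}
2m\big\langle\nabla^2v+Rc,\ &\nabla^2v+(b-1)Rc\big\rangle\\
&=2m\Big|\nabla^2v+\frac b2Rc\Big|^2-\frac{m(2-b)^2}{2}|Rc|^2\\
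&\geq\frac{2}{nm}F_1^2+\frac{2(2-b)}{n}RF_1-\frac{m(n-1)(2-b)^2}{2n}R^2\\
&\geq\frac{2}{nm}F_1^2+(\theta-1)mRF-\frac{K^2}{b\alpha}.
\end{align*}
Insert this and $Q\geq-R/t$ into \eqref{AF}. Since $b+\frac{2}{nm}=\frac b\alpha$, we get
$$\mathcal{A}F\leq\Big(m+\frac{b-1}{v}\Big)\frac Rt-\theta mRF-\frac{(bF_1)^2-K^2}{b\alpha}+\frac{2(b-1)}{b}F\,\frac{|\nabla v|^2}{v}.$$
By \eqref{Fb}, $(bF_1)^2\geq F^2+2(b-1)Fy$. As $\frac{2(b-1)}{b}(\frac1\alpha-1)=c$, it follows that
$$\mathcal{A}F\leq-\frac{F^2-K^2}{b\alpha}-cF\,\frac{|\nabla v|^2}{v}-mR\Big(\theta F-\frac1t\Big)-\frac{(b-1)R}{v}\Big(\frac{2F}{b\alpha}-\frac1t\Big).$$
Both parentheses are nonnegative when $F\geq d_*/t$.
\end{proof}

\begin{proposition}\label{barrier}
On $M\times(0,T]$ we have $F\leq d_*/t+K$.
\end{proposition}

\begin{proof}
Fix a constant
\begin{equation}\label{a}
a>d_*\Big(8(n+3)m+\frac{16p^2}{c}\Big)\sup_{M\times[0,T]}v.
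\end{equation}
Let $O\in M$, let $r(x,t)$ be the $g(t)$-distance from $O$ to $x$, and set $\rho=e^{R_{max}(t-T)}r$. Since $Rc\leq R_{max}\,g$, the metrics $e^{2R_{max}t}g(t)$ are nondecreasing in $t$, and hence so is $\rho$. For $L>0$, define on $\Omega=\{\rho<L,\ 0<t\leq T\}$
$$\sigma=L-\frac{\rho^2}{L},\qquad \psi=\frac{a}{\sigma^2},\qquad W=F-\frac{d_*}{t}-K-\psi.$$
It suffices to show that $W\leq0$. Indeed, $\psi(O,t)=a/L^2$ tends to $0$ as $L\to\infty$, and $O$ is arbitrary.

The set $\Omega$ lies in the compact set $\{\rho(\cdot,0)\leq L\}\times[0,T]$, on which $F$ is bounded. Thus $W\to-\infty$ as $t\to0$ or $\rho\to L$, and $W$ attains its maximum at some $(x_0,t_0)\in\Omega$. Suppose that this maximum is positive.

For $0<t<t_0$, the point $(x_0,t)$ lies in $\Omega$ and $\psi(x_0,t)\leq\psi(x_0,t_0)$. So $F-d_*/t$ is no larger at $(x_0,t)$ than at $(x_0,t_0)$, which gives
$$F_t\geq-d_*/t_0^2\qquad\text{at }(x_0,t_0).$$

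Now freeze $t=t_0$. If $x_0$ is not a cut point of $O$, then $r^2$ is smooth near $x_0$, and $\Delta r^2\leq2n$ by Laplacian comparison. If it is a cut point, let $O'$ be the midpoint of a minimizing geodesic from $O$ to $x_0$, and replace $r$ by $\frac12r(x_0)+\operatorname{dist}(O',\cdot)$. This function is smooth near $x_0$ and is at least $r$, with equality at $x_0$. Thus $x_0$ remains a local maximum point of $W$, and comparison now gives $\Delta r^2\leq2+4(n-1)$ at $x_0$. In both cases $|\nabla\sigma|\leq2$ and $-\sigma\Delta\sigma\leq4n$ at $x_0$, so that
$$|\nabla\psi|\leq\frac{4\psi}{\sigma},\qquad \Delta\psi=\frac{\psi}{\sigma^2}\big(6|\nabla\sigma|^2-2\sigma\Delta\sigma\big)\leq\frac{8(n+3)\psi}{\sigma^2}.$$
At $(x_0,t_0)$ we have $\nabla F=\nabla\psi$ and $\Delta F\leq\Delta\psi$, and therefore
$$\mathcal{A}F\geq-\frac{d_*}{t_0^2}-8(n+3)mv\,\frac{\psi}{\sigma^2}-8p|\nabla v|\,\frac{\psi}{\sigma}.$$

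At the same point $F>d_*/t_0+K+\psi$, so $F^2-K^2\geq d_*^2/t_0^2+\psi^2$. Since $b\alpha\leq d_*$, Lemma \ref{ineq} yields
$$\mathcal{A}F\leq-\frac{d_*}{t_0^2}-\frac{\psi^2}{d_*}-c\psi\,\frac{|\nabla v|^2}{v}.$$
Comparing the two bounds and multiplying by $\sigma^2/\psi$, we find
$$\frac{a}{d_*}\leq8(n+3)mv+8p\,\sigma|\nabla v|-\frac cv\,\sigma^2|\nabla v|^2\leq\Big(8(n+3)m+\frac{16p^2}{c}\Big)v.$$
This contradicts \eqref{a}.
\end{proof}

This proves Theorem \ref{thm2} for $1<b\leq2$, and with it Theorem \ref{thm1}.

\subsection{Case 2: $b=1$ or $b>2$}

Write $\alpha_b$ for $\alpha$, and note that $\alpha_b$ increases with $b$. Let $b\downarrow1$ in Proposition \ref{barrier}. Both $b\alpha_b$ and $1/\theta$ tend to $\alpha_1$, so
$$F_1\leq\frac{\alpha_1}{t}+\sqrt{\frac{\alpha_1(p-1)(n-1)}{2n}}\;R_{max}.$$
Since $\alpha_1\le d$, this gives \eqref{main} for $b=1$. For $b>2$, \eqref{mono} and the case $b=2$ give
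$$F_b\leq\frac b2F_2\leq\frac bt\max\Big\{\alpha_2,\frac12\Big\}\leq\frac bt\max\Big\{\alpha_b,\frac12\Big\}=\frac dt.$$
This completes the proof of Theorem \ref{thm2} and of Remark \ref{rem}. \qed

\end{document}
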